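\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\sl Proof}\ }{\ $\bullet$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
{\LARGE ADDITIVE QUANTUM DIFFEOMORPHISMS\\[4pt] AND THE $q$-EXPONENTIAL}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a short proof of Majid's theorem that, for
generic $q$, the diffeomorphisms of the quantum plane $yx=qxy$ which preserve
its braided addition form the bialgebra $M_q(2)$. The $q$-exponential turns
the infinitely many conditions for preserving addition into one equation,
$Xx'+Yy'=xX'+yY'$, which is solved by inspection. No braiding or $R$-matrix
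is used. We also show that the theorem fails for every $q$ which the proof
does not cover.
\end{quote}

\section{Introduction}

In \cite{Ma:dif}, Majid dualised Sweedler's measuring construction \cite{Swe}
to obtain a bialgebra $M_0(A)$ of origin-preserving `quantum diffeomorphisms'
of an algebra $A$. For the quantum plane $\C_q^2$ it has infinitely many
generators. The result with which we are concerned is
\cite[Prop.~3.2]{Ma:dif}: for generic $q$, the quotient
$M_0(\C_q^2,\Delta_+)$ preserving the braided coaddition $\Delta_+$ is the
bialgebra $M_q(2)$ of quantum matrices.

There are two things to prove. An additive diffeomorphism must be shown to be
a quantum matrix, and a quantum matrix must be shown to preserve $\Delta_+$
in every degree. For the first, Majid solves two infinite families of
relations by $q$-convolution, deduces two opposite degree bounds and computes
the lowest relations. The second is not spelled out in \cite{Ma:dif}. It is
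supplied by \cite[Thm.~1, Prop.~4]{Ma:poi}, where the Yang-Baxter equation is
used to extend a braiding to the whole algebra, and covariance of $\Delta_+$
is derived from that of the braiding. One can shorten the first half by
computing primitive elements, as is usual for Nichols algebras \cite{AS}, but
this leaves the second half to be done.

Here both halves come from one equivalence. We expand a generating function
along the columns and along the rows of the matrix of a diffeomorphism
$(x,y)\mapsto(X,Y)$. This shows that it is additive exactly when
\[ Xx'+Yy'=xX'+yY' \]
for some diffeomorphism $(x',y')\mapsto(X',Y')$ of a second quantum plane.
The left side is linear in $x',y'$ and the right side in $x,y$, so both are
bilinear, and their four coefficients form the quantum matrix. The only
identity needed is the $q$-binomial formula, which we prove. The convolution
formulae and all of the braided theory drop out.

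The ingredients have earlier sources. The rescaling by $q$-factorials which
turns the coaddition into the product is taken from Majid's proof. The
addition law of the $q$-exponential is due to Sch\"utzenberger \cite{Sch},
see \cite[Secs.~2--3]{Koo:spe}. The series in Lemma~\ref{exp} is a form of
the braided exponential, see \cite[Sec.~5.4]{Ma:geo} and \cite[Sec.~3]{Car}.
At $q=1$ our generating function is the familiar one for symmetric powers of
a matrix, cf.\ \cite{Bar}, and the symmetry between rows and columns which it
expresses is known for $SU_q(2)$, cf.\ \cite{Koo:rep}. That the relations of
$M_q(2)$ come from a matrix and its transpose acting on the quantum plane is
an observation of Kobyzev, see \cite{Man} and \cite[Ch.~IV]{Kas}. Our
contribution is to cancel the exponential, so that one identity gives
linearity and additivity in all degrees together. None of these works is
needed to follow the proofs.

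Section~2 contains the definitions and the lemma on the $q$-exponential. The
theorem is proved in Section~3.1. Sections~3.2 and~3.3 are short supplements
on the exceptional values of $q$ and on higher dimensions.

\section{General constructions}

Let $k$ be any field and $q\in k$ nonzero. Algebras and algebra maps are
unital. We write $[n]=1+q^2+\cdots+q^{2n-2}$ and $[n]!=[1]\cdots[n]$, with
$[0]=0$ and $[0]!=1$, and $\qbin{n}{r}$ for the Gaussian polynomials in
$q^2$. We call $q$ {\em generic} if $[n]\ne0$ for all $n\ge1$. Over $\C$ this
excludes only the roots of unity other than $\pm1$.

The quantum plane $A=k\langle x,y\rangle/(yx-qxy)$ has basis
$e_i=x^{i_1}y^{i_2}$, where $i=(i_1,i_2)\in\Z_+^2$. Put $|i|=i_1+i_2$ and
$[i]!=[i_1]![i_2]!$. With the structure constants of
\cite[Secs.~3.7--3.8]{Ma:dif}, the product and coaddition are
\[ e_ie_j=q^{i_2j_1}e_{i+j},\qquad
\Delta_+e_l=\sum_{i+j=l}\gamma^{ij}e_i\otimes e_j,\qquad
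\gamma^{ij}=q^{i_2j_1}\qbin{i_1+j_1}{i_1}\qbin{i_2+j_2}{i_2}. \]
A (restricted) {\em comeasuring} over an algebra $B$ is a matrix
$\bt=(t^i{}_j)$ with entries in $B$ such that
\begin{gather}
t^i{}_0=\delta^i_0,\qquad t^0{}_j=\delta^0_j,\label{unit}\\
\sum_{m+n=l}q^{m_2n_1}\,t^m{}_i\,t^n{}_j=q^{i_2j_1}\,t^l{}_{i+j}\label{prod}
\end{gather}
for all $i,j,l\in\Z_+^2$. We call it {\em additive} if also
\begin{equation}
\sum_{m+n=l}\gamma^{mn}\,t^i{}_m\,t^j{}_n=\gamma^{ij}\,t^{i+j}{}_l.\label{add}
\end{equation}
These conditions say that the formal map
$e_j\mapsto\sum_ie_i\otimes t^i{}_j$ preserves the unit and origin, the
product, and $\Delta_+$ respectively. By definition, $M_0(A)$ has generators
$t^i{}_j$ and relations (\ref{unit}), (\ref{prod}), and $M_0(A,\Delta_+)$ is
its quotient by (\ref{add}). Algebra maps from them to $B$ are thus
comeasurings and additive comeasurings over $B$. The index $0$ is omitted in
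\cite{Ma:dif}. This makes no difference, since (\ref{prod}) and (\ref{add})
follow from (\ref{unit}) when one of $i,j,l$ is $0$.

We compute in the algebra of formal series $\sum b_{ij}e_ie'_j$ with
$b_{ij}\in B$, where $e'_j=x'^{j_1}y'^{j_2}$ belongs to a second copy of $A$.
The two copies commute with each other and with $B$. A series is
{\em unprimed} if its only variables are $x,y$, and {\em primed} if they are
$x',y'$. A {\em $q$-pair} is a pair of series $(X,Y)$ without constant term
such that $YX=qXY$.

\begin{propos}\label{pairs} {\rm cf.\ \cite{Ma:dif}} Comeasurings over $B$
correspond bijectively to unprimed $q$-pairs $(X,Y)$, by
\[ X^{j_1}Y^{j_2}=\sum_i t^i{}_j\,e_i. \]
Both $M_0(A)$ and $M_0(A,\Delta_+)$ are bialgebras with
$\Delta t^i{}_j=\sum_l t^i{}_l\otimes t^l{}_j$ and
$\epsilon(t^i{}_j)=\delta^i_j$.
\end{propos}
\begin{proof}
In any algebra, a family $F_i$ obeys
\begin{equation}
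F_0=1,\qquad F_iF_j=q^{i_2j_1}F_{i+j}\label{mult}
\end{equation}
exactly when $e_i\mapsto F_i$ is an algebra map, that is, when
$F_i=X^{i_1}Y^{i_2}$ with $YX=qXY$. For the columns
$F_j=\sum_it^i{}_je_i$, relation (\ref{prod}) is the coefficient of $e_l$ in
(\ref{mult}), while (\ref{unit}) says that $F_0=1$ and that the other $F_j$
have no constant term. This gives the bijection.

In particular $t^i{}_j=0$ for $|j|>|i|$, so each row of $\bt$ has finitely
many nonzero entries and the matrix products below are finite. Let $\mu,D$ be
the matrices of the product and coaddition, and let $\bt_1\bt_2$ have entries
$t^i{}_mt^j{}_n$. Then (\ref{prod}) and (\ref{add}) read
$\mu\bt_1\bt_2=\bt\mu$ and $\bt_1\bt_2D=D\bt$. If the entries of $\bt$
commute with those of $\bs$, then
$(\bt\bs)_1(\bt\bs)_2=(\bt_1\bt_2)(\bs_1\bs_2)$, so each of
(\ref{unit})--(\ref{add}) passes from $\bt$ and $\bs$ to $\bt\bs$. Applied to
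$\bt\otimes1$ and $1\otimes\bt$, this shows that $\Delta$ extends to an
algebra map. So does $\epsilon$, since the identity matrix obeys the
relations. The coalgebra axioms are the associative and unit laws for
matrices.
\end{proof}

For generic $q$ and a series $U$ without constant term, the $q$-exponential
is
\[ E(U)=\sum_{n\ge0}\frac{U^n}{[n]!}. \]

\begin{lemma}\label{exp} The map $E$ is injective. If $(X,Y)$ and $(X',Y')$
are $q$-pairs and each of $X,Y$ commutes with each of $X',Y'$, then
\[ E(XX'+YY')=\sum_i\frac{X^{i_1}Y^{i_2}\,X'^{i_1}Y'^{i_2}}{[i]!}. \]
\end{lemma}
\begin{proof}
Let $U\ne V$. For $n\ge2$, the series
$U^n-V^n=\sum_{r+s=n-1}U^r(U-V)V^s$ has only terms of degree greater than
the lowest degree in $U-V$. Hence $E(U)-E(V)$ has the same lowest part as
$U-V$, and is nonzero.

Next, $u=XX'$ and $v=YY'$ obey $vu=q^2uv$. Put
$p_n=\sum_{r+s=n}u^rv^s/([r]![s]!)$. Since $[r]+q^{2r}[s]=[r+s]$, we have
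$(u+v)p_{n-1}=[n]p_n$. Hence $p_n=(u+v)^n/[n]!$, and we sum over $n$.
\end{proof}

Since $B$ may be noncommutative, unprimed and primed series need not commute.
In both uses of the lemma below, one of the two pairs consists of the
variables themselves, so its hypothesis holds.

\section{Additive diffeomorphisms of quantum planes}

The bialgebra $M_q(2)$ is generated by the entries of
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with the matrix
coalgebra and the relations
\begin{equation}
\begin{gathered}
ba=qab,\quad dc=qcd,\quad ca=qac,\quad db=qbd,\\
bc=cb,\quad ad-da=(q^{-1}-q)bc.
\end{gathered}\label{Mq}
\end{equation}

\subsection{Recovering the quantum matrices}

We can now prove Majid's theorem, which is the case $k=\C$ of the following.

\begin{propos}\label{main} For generic $q$ there is a bialgebra isomorphism
$M_q(2)\cong M_0(A,\Delta_+)$, taking
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ to the block of
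$\bt$ with indices $(1,0),(0,1)$. Under it, the coaction on $A$ is
$x\mapsto x\otimes a+y\otimes c$, $y\mapsto x\otimes b+y\otimes d$.
\end{propos}
\begin{proof}
Let $\bt$ be a comeasuring over any algebra $B$, with $q$-pair $(X,Y)$.
Collect its rows into the primed series
\[ R_i=\sum_j\frac{[i]!}{[j]!}\,t^i{}_j\,e'_j. \]
By (\ref{unit}), $R_0=1$ and the other $R_i$ have no constant term. Since
$\gamma^{mn}=q^{m_2n_1}[m+n]!/([m]![n]!)$, relation (\ref{add}) multiplied by
$[i]![j]!/[l]!$ is the coefficient of $e'_l$ in $R_iR_j=q^{i_2j_1}R_{i+j}$.
This is (\ref{mult}) again. So $\bt$ is additive if and only if there is a
primed $q$-pair $(X',Y')$ with $R_i=X'^{i_1}Y'^{i_2}$ for all $i$.

Now for any primed $q$-pair $(X',Y')$, Lemma~\ref{exp} and
Proposition~\ref{pairs} give
\begin{align*}
E(Xx'+Yy')&=\sum_{i,j}\frac{t^i{}_j\,e_ie'_j}{[j]!}
           =\sum_i\frac{e_i}{[i]!}\,R_i,\\
E(xX'+yY')&=\sum_i\frac{e_i}{[i]!}\,X'^{i_1}Y'^{i_2}.
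\end{align*}
The right sides agree exactly when $R_i=X'^{i_1}Y'^{i_2}$ for all $i$. As $E$
is injective, $\bt$ is additive if and only if
\begin{equation}
Xx'+Yy'=xX'+yY'\label{key}
\end{equation}
for some primed $q$-pair $(X',Y')$.

Every term on the left of (\ref{key}) has degree one in $x',y'$, and every
term on the right has degree one in $x,y$. The equation therefore says that
both sides equal $axx'+bxy'+cyx'+dyy'$ for some $a,b,c,d\in B$, that is,
\[ X=ax+cy,\quad Y=bx+dy,\qquad X'=ax'+by',\quad Y'=cx'+dy'. \]
On comparing coefficients, the conditions $YX=qXY$ and $Y'X'=qX'Y'$ become
\begin{align*}
ba&=qab,& dc&=qcd,& ad-da&=q^{-1}bc-qcb,\\
ca&=qac,& db&=qbd,& ad-da&=q^{-1}cb-qbc.
\end{align*}
The two expressions for $ad-da$ differ by $q^{-1}[2](bc-cb)$, and $[2]\ne0$,
so these six relations are equivalent to (\ref{Mq}).

Thus, for every $B$, passing to the stated block is a bijection from additive
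comeasurings to solutions of (\ref{Mq}). Taking $B=M_0(A,\Delta_+)$ gives an
algebra map $M_q(2)\to M_0(A,\Delta_+)$. Composition with it is a bijection
on algebra maps to every $B$, so it is an isomorphism. Finally, $X$ and $Y$
are linear, so for $|j|=1$ only the terms with $|l|=1$ survive in
$\Delta t^i{}_j=\sum_lt^i{}_l\otimes t^l{}_j$. Hence the coalgebra and the
coaction are as stated.
\end{proof}

In geometric terms, $xx'+yy'$ is the pairing of the plane with its dual, and
(\ref{key}) says that a diffeomorphism is additive exactly when it has an
adjoint.

\subsection{Roots of unity}

Our meaning of `generic' is the widest one for which the theorem is true.

\begin{propos} If $q$ is not generic, then $M_0(A,\Delta_+)$ is not
isomorphic to $M_q(2)$, even as an algebra.
\end{propos}
\begin{proof}
Let $N\ge2$ be least with $[N]=0$. From $[r]![N-r]!\qbin{N}{r}=[N]!=0$ we get
$\qbin{N}{r}=0$ for $0<r<N$. Let $B=k\oplus W$, where $W$ has basis
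$w_1,\dots,w_5$ and $W^2=0$, and put
\[ X=w_1x+w_2y+w_3x^N,\qquad Y=w_4x+w_5y. \]
Then $X^2=XY=YX=Y^2=0$, so this is a $q$-pair, and its comeasuring has
$t^i{}_j=0$ for $|j|\ge2$. We check (\ref{add}), where we may assume
$i,j\ne0$. The left side lies in $W^2=0$. On the right, $t^{i+j}{}_l=0$
unless $i+j=(N,0)$, and in that case $\gamma^{ij}=0$. We obtain an algebra
map from $M_0(A,\Delta_+)$ onto the six-dimensional algebra $B$. But four
elements of $B$ generate a subalgebra of dimension at most five, so $B$ is
not a quotient of $M_q(2)$.
\end{proof}

\subsection{Higher dimensions}

For $n\ge2$, let $A_n$ have generators $x_1,\dots,x_n$ and relations
$x_sx_r=qx_rx_s$ for $r<s$. Define $\Delta_+$ and $M_0(A_n,\Delta_+)$ as in
Section~2, with indices in $\Z_+^n$, with $\sum_{r>s}i_rj_s$ in place of
$i_2j_1$, and with one factorial or binomial factor for each coordinate. The
bialgebra $M_q(n)$ is generated by an $n\times n$ matrix all of whose
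$2\times2$ submatrices obey (\ref{Mq}).

\begin{corol} For generic $q$, $M_0(A_n,\Delta_+)\cong M_q(n)$ as bialgebras.
\end{corol}
\begin{proof}
Replace $q$-pairs by $n$-tuples obeying the relations of $A_n$. The proof of
Lemma~\ref{exp} shows that $E(u+v)=E(u)E(v)$ when $vu=q^2uv$. The series
$u_r=X_rX'_r$ obey $u_su_r=q^2u_ru_s$ for $r<s$, so induction gives
$E(u_1+\cdots+u_n)=E(u_1)\cdots E(u_n)$, which is the lemma for $n$-tuples.
The proof of Proposition~\ref{main} then leads to
$\sum_sX_sx'_s=\sum_rx_rX'_r$, whose solutions are $X_s=\sum_ra_{rs}x_r$ and
$X'_r=\sum_sa_{rs}x'_s$. The relations among the $X_s$ and those among the
$X'_r$ give, respectively, the first and second lines of relations in that
proof for every $2\times2$ submatrix of $(a_{rs})$. The last paragraph of
that proof is unchanged.
\end{proof}

\end{document}
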